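\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\muF}{\mu_{\rm F}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
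\DeclareMathOperator{\im}{Im}
\newcommand{\Trper}{\underline{\rm Tr}}

\title{Electronic transport in periodic crystals\\ from an energy estimate and a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es, Fermanian Kammerer, Levitt and Siraj-Dine determined the current that a suddenly applied uniform electric field produces in a crystal of independent electrons: the Hall response of insulators, ballistic transport and Bloch oscillations in metals, and the conductivity $1/16$ per Dirac point of semimetals. We give short, self-contained proofs of their three theorems. When there is a gap, one identity for the current closes a Gr\"onwall estimate on the excess energy, and no adiabatic expansion is needed. At a Dirac point, the second-order perturbation formula for eigenvalues replaces the reduction to a Dirac Hamiltonian. The proofs also sharpen the error bound for insulators and remove a regularity assumption for semimetals.
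\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cR$ be a lattice in $\R^d$, with $d\in\{1,2,3\}$. A spinless electron in a crystal with lattice $\cR$ is governed by the operator
\[
H=\tfrac12(-i\nabla+\cA)^2+V\qquad\text{on }L^2(\R^d),
\]
where $\cA\in L^4_{\rm per}(\R^d;\R^d)$ is divergence free and $V\in L^2_{\rm per}(\R^d;\R)$. Independent electrons at zero temperature and Fermi level $\muF$ are in the state $\gamma(0)=\one(H\le\muF)$. Fix two vectors $e_\alpha,e_\beta\in\R^d$. From time $0$ on, we apply a field of strength $\eps>0$ along $e_\beta$, so that
\[
H^\eps_\beta=H+\eps x_\beta,\qquad x_\beta=x\cdot e_\beta,\qquad
\gamma^\eps_\beta(t)=\ee^{-itH^\eps_\beta}\gamma(0)\ee^{itH^\eps_\beta}.
\]
We observe the current per unit volume along $e_\alpha$,
\[
j^\eps_{\alpha,\beta}(t)=\Trper\big(J_\alpha\gamma^\eps_\beta(t)\big),\qquad J_\alpha=-(-i\nabla+\cA)\cdot e_\alpha .
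\]
When the limits exist, the linear response and the conductivity are
\begin{equation}\label{eq:sigma}
j^{\rm LR}_{\alpha,\beta}(t)=\lim_{\eps\to0}\frac{j^\eps_{\alpha,\beta}(t)}{\eps},\qquad
\sigma_{\alpha,\beta}=\lim_{t\to\infty}\frac1t\int_0^tj^{\rm LR}_{\alpha,\beta}(s)\,ds .
\end{equation}

Canc\`es, Fermanian Kammerer, Levitt and Siraj-Dine \cite{CFLS} proved three theorems on this model.
\begin{itemize}
\item In an insulator, $\sigma_{\alpha,\beta}$ is the integral of the Berry curvature of the occupied bands.
\item In a metal, the current grows like $D_{\alpha,\beta}\eps t$ for $1\ll t\ll\eps^{-1}$. If the partly filled band is isolated, it later performs Bloch oscillations.
\item In a time-reversal symmetric two-dimensional semimetal, each Dirac point contributes $\frac1{16}e_\alpha\cdot e_\beta$ to $\sigma_{\alpha,\beta}$.
\end{itemize}
The purpose of this article is to give a simpler proof of all three, with the same hypotheses or weaker ones.

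\medskip

The proofs in \cite{CFLS} use a first-order adiabatic expansion built on the partial inverse of the Liouvillian, an averaging lemma for its oscillating term, and a second-order Dyson expansion. For semimetals, the two expansions are matched across small circles around the Dirac points, with explicit powers of the gap. The Hamiltonian is then reduced in several steps to a $2\times2$ Dirac matrix.

We know of no other proof of these theorems as stated, but there are many neighboring results. The Berry curvature formula goes back to \cite{TKNN,Thouless}. It has been derived in other settings from adiabatic theorems \cite{ASY,PST}, from linear response with adiabatic switching \cite{BGKS}, and from almost-stationary states \cite{MM}. The value $1/16$ per cone was proved for interacting graphene in \cite{GMP}. For tight-binding models with adiabatic switching, Marcelli, Pigozzi and Porta \cite{MPP} computed the longitudinal conductivity of general cones. Fabbri, Marcelli and Giuliani \cite{FMG} then obtained the whole conductivity matrix, through a reduction to two bands and to the Dirac Hamiltonian.

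\medskip

Our method has two parts. In a gapped Bloch fiber, we split the current operator into a part that commutes with the spectral projector and a commutator with the Hamiltonian. The first part is controlled by the excess energy $\cE$ of the evolved state. The second produces a time derivative and the Berry curvature. Now $\dot\cE$ is the power supplied by the field, that is, $\eps$ times a longitudinal current, and the Berry curvature has no longitudinal component. The same identity therefore bounds $\cE$, by Gr\"onwall's lemma. The theorems on insulators and metals follow from this one estimate, which also takes care of the unboundedness of the current operator.

For semimetals we use no adiabatic theory. Duhamel's formula gives the linear response on the whole Brillouin zone, as a sum over interband transitions. A sum rule identifies the total weight of these transitions with a second derivative of the band energy. Its singularity at a Dirac point can be read from the gap, because the square of the gap is smooth.

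The ingredients have their own history. The operator $i[\partial P,P]$ is Kato's generator of parallel transport \cite{Kato50}. The coercivity of the excess energy is familiar from \cite{BBHS,CDL}, and correcting an energy by a small cross term is a standard device for evolution equations. That the evolved state remains a projector is used to rewrite adiabatic currents in, for instance, \cite{ETMV}. The linear response formula is Kubo's \cite{Kubo}, and the sum rule is the one behind Kohn's formula for the Drude weight \cite{Kohn}. The idea of computing the contribution of a cone from the eigenvalues alone is due to \cite{MPP}, and Section~\ref{sec:cone} should be seen as a variant of it. Our contribution is the closed estimate of Section~\ref{sec:adiabatic} and the resulting short route to the three theorems.

\medskip

Section~\ref{sec:results} contains the statements. Section~\ref{sec:bloch} reduces the current to the Bloch fibers, and Section~\ref{sec:pert} proves the two perturbation results. Sections~\ref{sec:ins}, \ref{sec:met} and~\ref{sec:sm} apply them to insulators, metals and semimetals. We use no result of \cite{CFLS}. We rely only on textbook Bloch and perturbation theory \cite{KatoBook,RS} and on Kato's existence theorem for propagators, recalled in Section~\ref{sec:bloch}.

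\section{Main results: the current in a periodic crystal}\label{sec:results}

\subsection{Notation}

Let $\cH=L^2_{\rm per}$ and $\cD=H^2_{\rm per}$. Inner products are antilinear in the first variable, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The Brillouin zone is the torus $\cB=\R^d/\cR^*$, where $\cR^*$ is the dual lattice. The Bloch transform decomposes an $\cR$-periodic operator $A$ into fibers $A_k$ acting on $\cH$. If these are bounded in trace norm, the trace per unit volume of $A$ is
\[
\Trper A=|Y|^{-1}\Tr(\one_YA\one_Y)=(2\pi)^{-d}\int_\cB\Tr A_k\,dk,
\]
where $Y$ is a unit cell of $\cR$. We write $\partial_\alpha=e_\alpha\cdot\nabla_k$ and $\partial_\beta=e_\beta\cdot\nabla_k$. Unless otherwise stated, the constants $C,c>0$ and those in $O(\cdot)$ depend only on the crystal, $\muF$, $e_\alpha$ and $e_\beta$.

By the Sobolev embeddings and the Kato--Rellich theorem, $H$ is self-adjoint on $H^2(\R^d)$ and bounded below. Its fibers
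\[
H_k=\tfrac12(-i\nabla+k+\cA)^2+V
\]
have domain $\cD$, form domain $H^1_{\rm per}$ and compact resolvent. The fibers of $J_\alpha$ are $-\partial_\alpha H_k$, and
\begin{equation}\label{eq:poly}
H_{k-se_\beta}=H_k-s\,\partial_\beta H_k+\tfrac12s^2|e_\beta|^2,\qquad
\partial_\alpha H_{k-se_\beta}=\partial_\alpha H_k-s\,e_\alpha\cdot e_\beta .
\end{equation}
Shifting $k$ by $K\in\cR^*$ conjugates $H_k$ by the unitary operator $\ee^{-iK\cdot x}$, so all the norms and traces below are periodic in $k$. After adding the same constant to $V$ and $\muF$, we may assume that $H_k\ge1$. Since $\partial_\alpha H_k$ maps $H^1_{\rm per}$ to $\cH$ and $\cB$ is compact,
\begin{equation}\label{eq:form}
\|\partial_\alpha H_k\psi\|+\|\partial_\beta H_k\psi\|\le C\|H_k^{1/2}\psi\|\qquad(k\in\R^d,\ \psi\in\cD).
\end{equation}

Let $\lambda_{1,k}\le\lambda_{2,k}\le\cdots$ be the eigenvalues of $H_k$, and $(u_{n,k})$ an orthonormal basis of eigenvectors. By the min-max principle, each $\lambda_{n,k}$ is Lipschitz in $k$, and the number $N_k$ of eigenvalues in $(-\infty,\muF]$ is bounded. We set
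\[
E_N(k)=\sum_{n\le N}\lambda_{n,k},\qquad g_N(k)=\lambda_{N+1,k}-\lambda_{N,k},\qquad \lambda_{0,k}=-\infty .
\]
Where $g_N(k)>0$, we denote by $P_{N,k}$ the spectral projector on the lowest $N$ eigenvalues. Thus $\gamma_k(0)=P_{N_k,k}$. In expressions such as $\partial_\alpha E_{N_k}$, the index $N_k$ is not differentiated.

\subsection{Definition of the current}

For given $k$ and $\eps$, put $\kappa(t)=k-\eps te_\beta$. Let $U_k(t,s)$ be the propagator of $t\mapsto H_{\kappa(t)}$, and set
\[
\rho_k(t)=U_k(t,0)\gamma_k(0)U_k(t,0)^*,\qquad
I_{\alpha,k}(t)=\Tr\big(\partial_\alpha H_{\kappa(t)}\,\rho_k(t)\big).
\]

\begin{proposition}\label{prop:current}
The operator $H^\eps_\beta$ is essentially self-adjoint on $C^\infty_{\rm c}(\R^d)$. The operator $J_\alpha\gamma^\eps_\beta(t)$ is periodic, with fibers bounded in trace norm, and
\begin{equation}\label{eq:current}
j^\eps_{\alpha,\beta}(t)=-(2\pi)^{-d}\int_\cB I_{\alpha,k}(t)\,dk .
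\end{equation}
\end{proposition}

This reduction is known \cite{BGKS,CFLS}. A short proof is included in Section~\ref{sec:bloch}.

\subsection{The three classes of crystals}

Let $\cS_n=\{k\in\cB:\lambda_{n,k}=\muF\}$, and let $\cS=\bigcup_n\cS_n$ be the Fermi surface.

\begin{assumption}[insulator]\label{ass:ins}
There is $N\ge1$ such that $\lambda_{N,k}<\muF<\lambda_{N+1,k}$ for all $k$.
\end{assumption}

\begin{assumption}[non-degenerate metal]\label{ass:met}
The set $\cS$ is not empty. For every $n\ge1$, we have $\cS_n\cap\cS_{n+1}=\emptyset$ and $\nabla_k\lambda_{n,k}\ne0$ on $\cS_n$.
\end{assumption}

In this case $\lambda_{n,k}$ is simple, hence smooth, near $\cS_n$. So $\cS_n$ is a smooth hypersurface, with unit normal $\nu_n=\nabla_k\lambda_{n,k}/|\nabla_k\lambda_{n,k}|$ and surface measure $dS$.

\begin{assumption}[semimetal]\label{ass:sm}
We have $d=2$ and $\cA=0$, and $\cS=\{k_i\}_{i\in\cI}$ is finite and not empty. There is $N\ge1$ such that $\lambda_{N,k}\le\muF$ for all $k$. For each $i\in\cI$, we have $\lambda_{N-1,k_i}<\muF<\lambda_{N+2,k_i}$, and there is $v_i>0$ such that
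\[
\lambda_{N,k_i+q}=\muF-v_i|q|+O(|q|^2),\qquad \lambda_{N+1,k_i+q}=\muF+v_i|q|+O(|q|^2).
\]
\end{assumption}

In this case $\lambda_{N,k}<\muF<\lambda_{N+1,k}$ on all of $\cB\setminus\cS$, because this set is connected. In all three cases $\cS$ has measure zero.

\subsection{The three theorems}

\begin{theorem}[insulators]\label{thm:ins}
Under Assumption~\ref{ass:ins}, there is $\eta>0$ such that, for all $\eps,t>0$,
\[
\frac1t\int_0^t\frac{j^\eps_{\alpha,\beta}(s)}{\eps}\,ds
=-i(2\pi)^{-d}\int_\cB\Tr\big(\gamma_k(0)[\partial_\alpha\gamma_k(0),\partial_\beta\gamma_k(0)]\big)\,dk
+O\Big(\frac{\ee^{\eta\eps t}}{t}\Big).
\]
The limits in \eqref{eq:sigma} exist, and $\sigma_{\alpha,\beta}$ is the first term on the right.
\end{theorem}

\begin{theorem}[metals]\label{thm:met}
Let Assumption~\ref{ass:met} hold.
\begin{enumerate}
\item There is $s_0>0$ such that, for $0\le\eps t\le s_0$,
\[
j^\eps_{\alpha,\beta}(t)=D_{\alpha,\beta}\,\eps t+O(\eps+\eps^2t^2),\qquad
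D_{\alpha,\beta}=(2\pi)^{-d}\sum_{n\ge1}\int_{\cS_n}\partial_\alpha\lambda_{n,k}\;e_\beta\cdot\nu_n\,dS .
\]
\item Suppose also that, for some $N\ge1$, we have $\lambda_{N-1,k}<\muF<\lambda_{N+1,k}$ for all $k$, and that $g_{N-1}$ and $g_N$ are bounded away from zero. Then there is $\eta>0$ such that, for all $\eps>0$ and $t\ge0$,
\[
j^\eps_{\alpha,\beta}(t)=-(2\pi)^{-d}\int_\cB\one(\lambda_{N,k}\le\muF)\,\partial_\alpha\lambda_{N,k-\eps te_\beta}\,dk+O(\eps\,\ee^{\eta\eps t}).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[semimetals]\label{thm:sm}
Under Assumption~\ref{ass:sm}, the limits in \eqref{eq:sigma} exist and
\[
\sigma_{\alpha,\beta}=\frac{|\cI|}{16}\,e_\alpha\cdot e_\beta .
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.7, 2.8 and 2.10 of the arXiv version of \cite{CFLS}.
\begin{itemize}
\item For insulators, the error there is $O((t^{-1}+\eps(1+t))\ee^{\eta\eps t})$.
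\item For metals, the first assertion is stated there for $t\le\eps^{\theta-1}$, with $\theta>0$ and $\eps$ small, and this implies $\eps t\le s_0$. The second is printed with $k+\eps te_\beta$. That sign is a misprint: the proof in \cite{CFLS} ends with $k-\eps te_\beta$, and only this sign is compatible with the first assertion.
\item For semimetals, \cite{CFLS} also assumes $V\in H^1_{\rm per}$. The condition $v_i>0$ spells out the requirement, made and used there, that the crossings be conical.
\end{itemize}
\end{remark}

\section{Bloch decomposition of the current}\label{sec:bloch}

We use the following theorem of Kato \cite{Kato53} (see also \cite[Theorem X.70]{RS}). Let $h(t)\ge1$, $t\in\R$, be self-adjoint operators on a Hilbert space $\mathfrak h$ with a common domain $D$, and let $t\mapsto h(t)$ be $C^1$ with values in $\cL(D,\mathfrak h)$. Then there is a unique strongly continuous unitary propagator $U(t,s)$ such that, for $\phi\in D$, the function $\psi(t)=U(t,s)\phi$ belongs to $C(\R;D)\cap C^1(\R;\mathfrak h)$ and solves $i\dot\psi=h(t)\psi$. For such a solution,
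\begin{equation}\label{eq:power}
\frac{d}{dt}\langle\psi,h\psi\rangle=\langle\psi,\dot h\psi\rangle+2\re\langle\dot\psi,h\psi\rangle=\langle\psi,\dot h\psi\rangle .
\end{equation}

By \eqref{eq:poly}, the theorem applies to $h(t)=H_{\kappa(t)}$, with $\dot h=-\eps\partial_\beta H_{\kappa(t)}$. For $n\le N_k$, let $\psi_n(t)=U_k(t,0)u_{n,k}$, so that $\rho_k(t)=\sum_{n\le N_k}|\psi_n(t)\rangle\langle\psi_n(t)|$. By \eqref{eq:power} and \eqref{eq:form}, the derivative of $\|H_{\kappa(t)}^{1/2}\psi_n(t)\|$ is $O(\eps)$. Hence
\begin{equation}\label{eq:apriori}
\|\partial_\alpha H_{\kappa(t)}\psi_n(t)\|\le C(1+\eps t)\qquad(t\ge0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:current}]
Let $G_t=\ee^{i\eps tx_\beta}$. The operator $\widetilde H(t)=G_tHG_t^*$ has domain $H^2(\R^d)$, is polynomial in $t$, and is periodic with fibers $H_{\kappa(t)}$. By uniqueness, its propagator $\widetilde U(t,s)$ is periodic with fibers $U_k(t,s)$.

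The space $C^\infty_{\rm c}$ is dense in $D_\beta=\{\psi\in H^2:x_\beta\psi\in L^2\}$ for the natural norm, so we may take $D_\beta$ as the domain of $H^\eps_\beta$. Let $\psi_0\in D_\beta$, $\psi(t)=\widetilde U(t,0)\psi_0$ and $f_R=R\arctan(x_\beta/R)$. Then
\[
f_R\psi(t)=\widetilde U(t,0)f_R\psi_0+i\int_0^t\widetilde U(t,s)[\widetilde H(s),f_R]\psi(s)\,ds .
\]
The commutator involves only $\nabla f_R$ and $\Delta f_R$, which converge boundedly as $R\to\infty$. So $x_\beta\psi(t)$ lies in $L^2$ and is continuous in $t$. It follows that $\phi(t)=G_t^*\psi(t)$ stays in $D_\beta$ and solves $i\dot\phi=H^\eps_\beta\phi$.

We conclude by Nelson's argument. If $(H^\eps_\beta)^*f=\pm if$, then $\langle f,\phi(t)\rangle=\ee^{\mp t}\langle f,\psi_0\rangle$. The left side is bounded on $\R$, so $f\perp D_\beta$ and $f=0$. Thus $H^\eps_\beta$ is essentially self-adjoint, and $\ee^{-itH^\eps_\beta}=G_t^*\widetilde U(t,0)$.

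Consequently $G_tJ_\alpha\gamma^\eps_\beta(t)G_t^*$ is periodic with fibers $-\partial_\alpha H_{\kappa(t)}\rho_k(t)$, which are bounded in trace norm by \eqref{eq:apriori}. Conjugation by $G_t$ only translates the fibers in $k$, and \eqref{eq:current} follows.
\end{proof}

\section{Perturbation theory in a Bloch fiber}\label{sec:pert}

\subsection{Spectral projectors and the sum rule}\label{sec:proj}

We drop the index $k$ when no confusion can arise, and write
\[
\omega_{mn}=\lambda_m-\lambda_n,\qquad p^\alpha_{mn}=\langle u_m,\partial_\alpha H\,u_n\rangle .
\]
On the open set $\{g_N>0\}$, the Riesz formula shows that $P=P_{N,k}$ is smooth in $k$ with values in $\cL(\cH,\cD)$. Its derivatives of any given order have bounded rank, so traces can be differentiated. In particular $E_N=\Tr(HP)$ is smooth there. Let $Q=1-P$. Differentiating $P^2=P$ and $[H,P]=0$ gives
\begin{equation}\label{eq:dP}
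P(\partial_\alpha P)P=Q(\partial_\alpha P)Q=0,\qquad [H,\partial_\alpha P]=-[\partial_\alpha H,P].
\end{equation}
The first relation gives $\partial_\alpha E_N=\Tr(\partial_\alpha H\,P)$. The second gives $\langle u_m,\partial_\alpha P\,u_n\rangle=-p^\alpha_{mn}/\omega_{mn}$ for $n\le N<m$. Differentiating $E_N$ once more, we obtain the sum rule
\begin{equation}\label{eq:sumrule}
\partial_\beta^2E_N=N|e_\beta|^2+\Tr(\partial_\beta H\,\partial_\beta P)=N|e_\beta|^2-\sum_{n\le N<m}w_{mn},\qquad
w_{mn}=\frac{2|p^\beta_{mn}|^2}{\omega_{mn}} .
\end{equation}

Finally, the periodic Lipschitz function $\sum_n\min(\lambda_{n,k}-\muF,0)$ equals $E_{N_k}(k)-N_k\muF$, and $N_k$ is locally constant outside $\cS$. Under any of the three assumptions, integrating its derivative gives Bloch's theorem on the absence of current at equilibrium:
\begin{equation}\label{eq:bloch}
\int_\cB\partial_\alpha E_{N_k}(k)\,dk=0 .
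\end{equation}

\subsection{Adiabatic theory by an energy estimate}\label{sec:adiabatic}

Let $\Omega_{\alpha,\beta}=-i\Tr(P[\partial_\alpha P,\partial_\beta P])$ be the Berry curvature of the lowest $N$ bands.

\begin{proposition}\label{prop:adiabatic}
For every $g_*>0$ there are $C,\eta>0$ with the following property. Let $k\in\R^d$, $N=N_k$ and $\eps,T>0$, and suppose that $g_N(\kappa(t))\ge g_*$ on $[0,T]$. Then, for $t\in[0,T]$,
\begin{align}
\big|I_{\alpha,k}(t)-\partial_\alpha E_N(\kappa(t))\big|&\le C\eps\,\ee^{\eta\eps t},\label{eq:ad1}\\
\Big|\int_0^t\Big(I_{\alpha,k}(s)-\partial_\alpha E_N(\kappa(s))+\eps\,\Omega_{\alpha,\beta}(\kappa(s))\Big)ds\Big|&\le C\eps\,\ee^{\eta\eps t}.\label{eq:ad2}
\end{align}
\end{proposition}

\begin{proof}
All the quantities vanish if $N=0$, so let $N\ge1$. We evaluate $H$, $P$, $E_N$ and their derivatives at $\kappa(t)$, and allow constants to depend on $g_*$. Set
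\[
\delta=\rho_k(t)-P,\qquad \cE=\Tr(H\delta).
\]
The operator $\delta$ is self-adjoint, has trace zero and rank at most $2N$, and maps $\cH$ into $\cD$. It vanishes at $t=0$.

\medskip
\noindent{\bf Step 1: the excess energy controls $\delta$.}
Since $P+\delta$ is a projector, $\delta^2=Q\delta Q-P\delta P$. The diagonal part $Q\delta Q+P\delta P$ of $\delta$ is therefore $(Q-P)\delta^2$. For any $B\in\cL(\cD,\cH)$ commuting with $P$, this gives
\begin{equation}\label{eq:diag}
\Tr(B\delta)=\Tr\big(\delta(Q-P)B\delta\big).
\end{equation}
Take $B=H-\mu$, where $\mu=\frac12(\lambda_N+\lambda_{N+1})$. Then $(Q-P)B=|H-\mu|\ge cH$, because $\mu$ is bounded and lies at distance at least $g_*/2$ from the spectrum. Hence $\cE\ge c\|H^{1/2}\delta\|_2^2$, and \eqref{eq:form} yields
\begin{equation}\label{eq:coercive}
\|\delta\|_2+\|\partial_\alpha H\,\delta\|_2\le C\sqrt\cE .
\end{equation}

\medskip
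\noindent{\bf Step 2: an identity for the current.}
Let
\[
X_\alpha=i[\partial_\alpha P,P],\qquad B_\alpha=\partial_\alpha H-i[H,X_\alpha].
\]
The operator $X_\alpha$ is self-adjoint, has vanishing diagonal blocks, and maps $\cH$ into $\cD$. The norms of $X_\alpha$, $\partial_\beta X_\alpha$ and $[H,X_\alpha]$ are bounded on the compact set $\{g_N\ge g_*\}\subset\cB$. By \eqref{eq:dP},
\[
Q\,i[H,X_\alpha]\,P=-Q[H,\partial_\alpha P]P=Q(\partial_\alpha H)P .
\]
Together with the adjoint relation, this shows that $B_\alpha=P(\partial_\alpha H)P+Q(\partial_\alpha H)Q$. So $B_\alpha$ commutes with $P$, and $\Tr(B_\alpha P)=\partial_\alpha E_N$.

Put $y_\alpha=\Tr(X_\alpha\delta)$. As $\Tr(X_\alpha P)=0$, we have $y_\alpha=\Tr(X_\alpha\rho_k)$, and the Schr\"odinger equation gives
\[
\dot y_\alpha=\Tr\big(i[H,X_\alpha]\rho_k\big)-\eps\Tr(\partial_\beta X_\alpha\,\rho_k).
\]
Differentiating $\Tr(X_\alpha P)=0$ also gives $\Tr(\partial_\beta X_\alpha\,P)=-\Tr(X_\alpha\partial_\beta P)=-\Omega_{\alpha,\beta}$. Inserting these relations in $I_{\alpha,k}=\Tr(B_\alpha\rho_k)+\Tr(i[H,X_\alpha]\rho_k)$, we obtain
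\begin{equation}\label{eq:key}
\boxed{\;I_{\alpha,k}=\partial_\alpha E_N-\eps\,\Omega_{\alpha,\beta}+\dot y_\alpha+r_\alpha\;}
\qquad r_\alpha=\Tr(B_\alpha\delta)+\eps\Tr(\partial_\beta X_\alpha\,\delta).
\end{equation}
By \eqref{eq:diag} and \eqref{eq:coercive}, $|\Tr(B_\alpha\delta)|\le\|\delta\|_2\|B_\alpha\delta\|_2\le C\cE$. Since $\delta$ has bounded rank, we conclude that
\begin{equation}\label{eq:bounds}
|y_\alpha|\le C\sqrt\cE,\qquad |r_\alpha|\le C(\cE+\eps\sqrt\cE)\le C'(\cE+\eps^2).
\end{equation}

\medskip
\noindent{\bf Step 3: the identity controls the excess energy.}
The above also holds with $e_\beta$ in place of $e_\alpha$, and $\Omega_{\beta,\beta}=0$. Since $\cE=\Tr(H\rho_k)-E_N$, equations \eqref{eq:power} and \eqref{eq:key} give
\[
\dot\cE=-\eps\,(I_{\beta,k}-\partial_\beta E_N)=-\eps\,(\dot y_\beta+r_\beta).
\]
By \eqref{eq:bounds}, we can fix a constant $M$ such that
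\[
F:=\cE+\eps y_\beta+M\eps^2\ge\tfrac12(\cE+\eps^2).
\]
Then $\dot F=-\eps r_\beta\le\eta\eps F$ for some constant $\eta>0$, and $F(0)=M\eps^2$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:energy}
\cE+\eps^2\le2M\eps^2\,\ee^{\eta\eps t}.
\end{equation}
The left side of \eqref{eq:ad1} is $|\Tr(\partial_\alpha H\,\delta)|\le C\sqrt\cE$. By \eqref{eq:key}, the left side of \eqref{eq:ad2} is $|y_\alpha(t)+\int_0^tr_\alpha|$. Both estimates now follow from \eqref{eq:bounds} and \eqref{eq:energy}.
\end{proof}

\subsection{Linear response}

The next result needs no lower bound on the gap. Set
\[
\Gamma_{\alpha,\beta}(k,\tau)=\sum_{n\le N_k}\big\langle\partial_\alpha H\,u_n,\ee^{-i\tau(H-\lambda_n)}\partial_\beta H\,u_n\big\rangle
=\sum_{n\le N_k}\sum_{m\ge1}\overline{p^\alpha_{mn}}\,p^\beta_{mn}\,\ee^{-i\tau\omega_{mn}} .
\]
This bounded function does not depend on the choice of the eigenvectors.

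\begin{proposition}[Kubo formula]\label{prop:kubo}
Under any of the three assumptions, $j^\eps_{\alpha,\beta}(t)/\eps$ is bounded for $\eps\le1$ and bounded $t$. As $\eps\to0$, it converges to
\begin{equation}\label{eq:kubo}
j^{\rm LR}_{\alpha,\beta}(t)=(2\pi)^{-d}\int_\cB\Big(tN_k\,e_\alpha\cdot e_\beta+2\im\int_0^ts\,\Gamma_{\alpha,\beta}(k,t-s)\,ds\Big)dk .
\end{equation}
\end{proposition}

\begin{proof}
Here $H$ and its derivatives are evaluated at $k$, and bounds are uniform in $k$, in $\eps\le1$ and in bounded $t$. For $\phi\in\cD$, Duhamel's formula and \eqref{eq:poly} give
\[
U_k(t,t')\phi-\ee^{-i(t-t')H}\phi=i\eps\int_{t'}^tU_k(t,s)\big(s\,\partial_\beta H-\tfrac12\eps s^2|e_\beta|^2\big)\ee^{-i(s-t')H}\phi\,ds .
\]
In particular $U_k(t,t')\to\ee^{-i(t-t')H}$ strongly. Take $t'=0$ and $\phi=u_n$ with $n\le N_k$, and put $\psi_n^0=\ee^{-it\lambda_n}u_n$. The formula shows that $\chi_n=(\psi_n(t)-\psi^0_n)/\eps$ is bounded and converges in $\cH$ to
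\[
i\int_0^ts\,\ee^{-i(t-s)(H-\lambda_n)}\partial_\beta H\,\psi_n^0\,ds .
\]
By \eqref{eq:poly} and the symmetry of $\partial_\alpha H$,
\[
\frac{I_{\alpha,k}(t)-\partial_\alpha E_{N_k}(k)}{\eps}=-tN_k\,e_\alpha\cdot e_\beta+\re\sum_{n\le N_k}\big\langle\partial_\alpha H(\psi_n(t)+\psi_n^0),\chi_n\big\rangle .
\]
The vector $\partial_\alpha H\psi_n(t)$ is bounded, by \eqref{eq:apriori} and \eqref{eq:poly}. Testing against $\cD$ shows that it converges weakly to $\partial_\alpha H\psi^0_n$. The right side is therefore bounded, and it converges to the negative of the integrand in \eqref{eq:kubo}. We conclude by \eqref{eq:current}, \eqref{eq:bloch} and dominated convergence.
\end{proof}

\section{Insulators}\label{sec:ins}

We prove Theorem~\ref{thm:ins}. Here $N_k=N$ for all $k$, and $g_N$ has a positive minimum, so \eqref{eq:ad2} holds for all $k$ and $t$. By periodicity,
\[
\int_\cB\partial_\alpha E_N(k-\eps se_\beta)\,dk=0,\qquad
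\int_\cB\Omega_{\alpha,\beta}(k-\eps se_\beta)\,dk=\int_\cB\Omega_{\alpha,\beta}(k)\,dk .
\]
Integrating \eqref{eq:ad2} over $\cB$ thus gives
\[
\int_0^tj^\eps_{\alpha,\beta}(s)\,ds=\eps t\,(2\pi)^{-d}\int_\cB\Omega_{\alpha,\beta}\,dk+O(\eps\,\ee^{\eta\eps t}).
\]
Dividing by $\eps t$ proves the estimate. By Proposition~\ref{prop:kubo}, we may let $\eps\to0$ under the time integral. Letting $t\to\infty$ then identifies $\sigma_{\alpha,\beta}$. \qed

\section{Metals}\label{sec:met}

We prove Theorem~\ref{thm:met}. Whenever the gap condition of Proposition~\ref{prop:adiabatic} holds for all $k$, the estimate \eqref{eq:ad1} gives
\begin{equation}\label{eq:metal}
j^\eps_{\alpha,\beta}(t)=-(2\pi)^{-d}\int_\cB\partial_\alpha E_{N_k}(k-\eps te_\beta)\,dk+O(\eps\,\ee^{\eta\eps t}).
\end{equation}

\subsection{Ballistic transport}

Since $\cS_N\cap\cS_{N+1}=\emptyset$, the gap $g_N$ is positive on the compact set $\{\lambda_N\le\muF\le\lambda_{N+1}\}$. Only finitely many $N$ occur, and the eigenvalues are uniformly continuous. Hence there are $g_*,s_0>0$ such that $g_{N_k}(k-se_\beta)\ge g_*$ for all $k$ and all $s\in[0,s_0]$.

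So \eqref{eq:metal} holds for $\eps t\le s_0$, with error $O(\eps)$. The third derivatives of $E_N$ are bounded on $\{g_N\ge g_*\}$. Taylor's formula and \eqref{eq:bloch} then give
\[
j^\eps_{\alpha,\beta}(t)=\eps t\,(2\pi)^{-d}\sum_{N\ge1}\int_{\cB_N}\partial_\beta\partial_\alpha E_N\,dk+O(\eps+\eps^2t^2),\qquad
\cB_N=\{\lambda_N<\muF<\lambda_{N+1}\}.
\]
The boundary of $\cB_N$ consists of $\cS_N$, with outer normal $\nu_N$, and $\cS_{N+1}$, with outer normal $-\nu_{N+1}$. By the divergence theorem, the sum equals
\[
\sum_{N\ge1}\int_{\cS_N}\partial_\alpha(E_N-E_{N-1})\;e_\beta\cdot\nu_N\,dS=(2\pi)^dD_{\alpha,\beta}.
\]
This is the first assertion.

\subsection{Bloch oscillations}

Under the hypotheses of the second assertion, $N_k\in\{N-1,N\}$ and both gaps are uniform, so \eqref{eq:metal} holds for all $\eps$ and $t$. Its integrand is
\[
\partial_\alpha E_{N-1}(k-\eps te_\beta)+\one(\lambda_{N,k}\le\muF)\,\partial_\alpha\lambda_{N,k-\eps te_\beta}.
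\]
The first term has integral zero by periodicity, which completes the proof. \qed

\section{Semimetals}\label{sec:sm}

We prove Theorem~\ref{thm:sm}. Recall that $N_k=N$ outside $\cS$.

\subsection{Reduction to the longitudinal response}

Since $\cA=0$, complex conjugation maps $H_k$ to $H_{-k}$ and $\partial_\alpha H_k$ to $-\partial_\alpha H_{-k}$. Using the eigenvectors $\overline{u_{n,k}}$ at $-k$, we find $p^\alpha_{mn}(-k)=-\overline{p^\alpha_{mn}(k)}$, and so $\Gamma_{\alpha,\beta}(-k,\tau)=\Gamma_{\beta,\alpha}(k,\tau)$. By \eqref{eq:kubo}, $j^{\rm LR}_{\alpha,\beta}(t)$ is a symmetric bilinear form in $(e_\alpha,e_\beta)$. By polarization, it suffices to treat the case $e_\alpha=e_\beta=e\ne0$. We drop the indices $\alpha$ and $\beta$.

Now $\im\Gamma(k,\tau)=-\sum_{n\le N}\sum_m|p_{mn}|^2\sin(\tau\omega_{mn})$, and the terms with $m\le N$ cancel by antisymmetry. For the others we use
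\[
\int_0^ts\sin((t-s)\omega)\,ds=\frac t\omega-\frac{\sin(t\omega)}{\omega^2}.
\]
With the sum rule \eqref{eq:sumrule}, formula \eqref{eq:kubo} becomes
\begin{equation}\label{eq:LR}
j^{\rm LR}(t)=\frac1{4\pi^2}\int_\cB\Big(t\,\partial^2E_N+\sum_{n\le N<m}w_{mn}\frac{\sin(t\omega_{mn})}{\omega_{mn}}\Big)dk .
\end{equation}

\subsection{The transition weight near a Dirac point}\label{sec:cone}

Write $g=g_N$. Fix $r>0$ so small that the closed discs of radius $r$ around the $k_i$ are disjoint, and that on the $i$-th disc
\[
g_{N-1}>0,\qquad g_{N+1}>0,\qquad g(k_i+q)\ge v_i|q| .
\]
Call a transition $(k,m,n)$, with $n\le N<m$, \emph{singular} if $k$ lies in one of these discs and $(m,n)=(N+1,N)$. Call it \emph{regular} otherwise. Regular transitions have $\omega_{mn}\ge c$, and $\sum_m|p_{mn}|^2=\|\partial H\,u_n\|^2\le C$ by \eqref{eq:form}. Hence, uniformly in $k$,
\begin{equation}\label{eq:regular}
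\sum_{\rm regular}w_{mn}\le C .
\end{equation}

Let $k=k_i+q$ with $0<|q|\le r$, and write $v=v_i$ and $w=w_{N+1,N}$. We have $E_N=\frac12(E_{N-1}+E_{N+1}-g)$, and $E_{N\pm1}$ are smooth on the whole disc. Thus \eqref{eq:sumrule} and \eqref{eq:regular} give
\[
w=-\partial^2E_N+O(1)=\tfrac12\partial^2g+O(1).
\]
The operator $Z=H(P_{N+1}-P_{N-1})$ is smooth on the whole disc. It has rank two, with nonzero eigenvalues $\lambda_N$ and $\lambda_{N+1}$. Therefore
\[
h:=g^2=2\Tr(Z^2)-(\Tr Z)^2
\]
is smooth as well. By assumption $g=2v|q|+O(|q|^2)$, so $h=4v^2|q|^2+O(|q|^3)$. This is the Taylor expansion of $h$, so it can be differentiated:
\[
\partial h=8v^2\,q\cdot e+O(|q|^2),\qquad \partial^2h=8v^2|e|^2+O(|q|).
\]
Since $\partial^2g=\partial^2h/(2g)-(\partial h)^2/(4g^3)$, we obtain
\begin{equation}\label{eq:weight}
w=\frac{v|e|^2\sin^2\vartheta}{|q|}+O(1),
\end{equation}
where $\vartheta$ is the angle between $q$ and $e$.

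\subsection{The long-time limit}

By \eqref{eq:regular} and \eqref{eq:weight}, both $\sum w_{mn}$ and $\partial^2E_N$ are integrable on $\cB$. Moreover $\int_\cB\partial^2E_N\,dk=0$. Indeed, $\partial E_N$ is bounded, so the divergence theorem outside discs of radius $a$ around the $k_i$ leaves a boundary term $O(a)$. Averaging \eqref{eq:LR} in time therefore gives
\[
\frac1t\int_0^tj^{\rm LR}(s)\,ds=\frac1{4\pi^2}\int_\cB\sum_{n\le N<m}w_{mn}\,t\,\Phi(t\omega_{mn})\,dk,\qquad
\Phi(x)=\frac{1-\cos x}{x^2}.
\]
We have $0\le\Phi(x)\le\min(1,2x^{-2})$ and $\int_0^\infty\Phi=\pi/2$. By \eqref{eq:regular}, the regular transitions contribute $O(1/t)$.

For the singular transitions near $k_i$, use polar coordinates with $|q|=x/t$:
\[
\int_{|q|\le r}w\,t\,\Phi(tg)\,dq=\int_0^{2\pi}\!\!\int_0^{rt}|q|\,w\,\Phi(tg)\,dx\,d\vartheta .
\]
As $t\to\infty$ with $(x,\vartheta)$ fixed, $tg\to2vx$, and $|q|w\to v|e|^2\sin^2\vartheta$ by \eqref{eq:weight}. Since $|q|w\le C$ and $tg\ge vx$, the integrand is dominated by $C/(1+x^2)$. The integral thus converges to
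\[
v|e|^2\int_0^{2\pi}\sin^2\vartheta\,d\vartheta\int_0^\infty\Phi(2vx)\,dx=v|e|^2\cdot\pi\cdot\frac{\pi}{4v}=\frac{\pi^2}4|e|^2 .
\]
Dividing by $4\pi^2$ and summing over $i\in\cI$, we find $\sigma=\frac{|\cI|}{16}|e|^2$, which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ASY} J.~E. Avron, R.~Seiler and L.~G. Yaffe. Adiabatic theorems and applications to the quantum Hall effect. \emph{Comm. Math. Phys.} 110 (1987), 33--49.

\bibitem{BBHS} V.~Bach, J.-M. Barbaroux, B.~Helffer and H.~Siedentop. On the stability of the relativistic electron-positron field. \emph{Comm. Math. Phys.} 201 (1999), 445--460.

\bibitem{BGKS} J.-M. Bouclet, F.~Germinet, A.~Klein and J.~H. Schenker. Linear response theory for magnetic Schr\"odinger operators in disordered media. \emph{J. Funct. Anal.} 226 (2005), 301--372.

\bibitem{CDL} E.~Canc\`es, A.~Deleurence and M.~Lewin. A new approach to the modeling of local defects in crystals: the reduced Hartree--Fock case. \emph{Comm. Math. Phys.} 281 (2008), 129--177.

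\bibitem{CFLS} E.~Canc\`es, C.~Fermanian Kammerer, A.~Levitt and S.~Siraj-Dine. Coherent electronic transport in periodic crystals. \emph{Ann. Henri Poincar\'e} 22 (2021), 2643--2690. arXiv:2002.01990.

\bibitem{ETMV} A.~M. Essin, A.~M. Turner, J.~E. Moore and D.~Vanderbilt. Orbital magnetoelectric coupling in band insulators. \emph{Phys. Rev. B} 81 (2010), 205104.

\bibitem{FMG} S.~Fabbri, G.~Marcelli and A.~Giuliani. The conductivity matrix at the topological phase transition. arXiv:2609.03832 (2026).

\bibitem{GMP} A.~Giuliani, V.~Mastropietro and M.~Porta. Universality of conductivity in interacting graphene. \emph{Comm. Math. Phys.} 311 (2012), 317--355.

\bibitem{Kato50} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5 (1950), 435--439.

\bibitem{Kato53} T.~Kato. Integration of the equation of evolution in a Banach space. \emph{J. Math. Soc. Japan} 5 (1953), 208--234.

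\bibitem{KatoBook} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{Kohn} W.~Kohn. Theory of the insulating state. \emph{Phys. Rev.} 133 (1964), A171--A181.

\bibitem{Kubo} R.~Kubo. Statistical-mechanical theory of irreversible processes.~I. \emph{J. Phys. Soc. Japan} 12 (1957), 570--586.

\bibitem{MM} G.~Marcelli and D.~Monaco. Purely linear response of the quantum Hall current to space-adiabatic perturbations. arXiv:2112.03071 (2021).

\bibitem{MPP} G.~Marcelli, L.~Pigozzi and M.~Porta. Longitudinal conductivity at integer quantum Hall transitions. arXiv:2503.01381 (2025).

\bibitem{PST} G.~Panati, C.~Sparber and S.~Teufel. Geometric currents in piezoelectricity. \emph{Arch. Ration. Mech. Anal.} 191 (2009), 387--422.

\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics}, vols.~II and~IV. Academic Press, 1975 and 1978.

\bibitem{Thouless} D.~J. Thouless. Quantization of particle transport. \emph{Phys. Rev. B} 27 (1983), 6083--6087.

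\bibitem{TKNN} D.~J. Thouless, M.~Kohmoto, M.~P. Nightingale and M.~den Nijs. Quantized Hall conductance in a two-dimensional periodic potential. \emph{Phys. Rev. Lett.} 49 (1982), 405--408.

\end{thebibliography}

\end{document}
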